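\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PAST}{\texttt{PAST}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rad}{\mathcal{R}_n}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\uhat}{\widehat{u}}
\newcommand{\ftil}{\widetilde{f}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\htil}{\widetilde{h}}
\newcommand{\Ytil}{\widetilde{Y}}
\newcommand{\nL}{n_{\mathrm{L}}}
\newcommand{\nU}{n_{\mathrm{U}}}

\begin{document}

\begin{center}
{\bf\LARGE A Short Proof of the Guarantees for\\[4pt]
Prediction Aided by Surrogate Training}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The \PAST\ procedure of Xia and Wainwright imputes missing responses
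from helper covariates, and then minimizes the empirical risk on the
completed data. Its error is at most an oracle term plus a term that
measures the quality of the imputation. We give a short proof of this
guarantee from first principles, both for the square loss and for
general Lipschitz losses. It rests on one lemma, proved by exchanging
the observations for random signs one at a time. No concentration
inequality or other result on empirical processes is quoted, and the
square loss requires no peeling. The resulting bounds have smaller
constants than the original ones, and need no monotonicity condition on
the oracle accuracy. We also show that a term missing from one of the
original bounds has to be restored.
\end{abstract}

\section{Introduction}

In many prediction problems, responses are scarce while covariates are
plentiful. The training data may also contain \emph{helper covariates},
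which are informative about the response but will not be available when
predictions are made. Xia and Wainwright~\cite{XW24} proposed a simple
way to use them, called prediction aided by surrogate training (\PAST).
One fits a response estimator on the labeled samples using all
covariates, fills in the missing responses with it, and trains the final
predictor on the standard covariates alone.

Their two theorems, one for the square loss and one for general losses,
compare this predictor with an oracle that sees every response. The
proof of the first splits the squared error into four terms, each with
its own empirical process, and the second needs a fifth process. Each
process is controlled by Talagrand's inequality in the form of Klein and
Rio~\cite{KR05}, followed by symmetrization, the Ledoux--Talagrand
contraction inequality, and peeling.

In this paper, we derive both theorems from a single deviation bound
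(Lemma~\ref{lem:main}). Its proof takes about a page, and uses nothing
beyond Taylor's formula and the inequalities of Jensen and Markov. We
prove the bounds of~\cite{XW24} with their stated constants or better,
under the conditions used in the original proofs. There is one
exception. Theorem~2(a) of~\cite{XW24} omits a term that appears in its
proof, and is false without it, so we prove it with that term restored.

\subsection{What makes the proof short?}

\paragraph{One observation at a time:}
Let $S = \max_f \{a(f) + \xi(f)\}$, where $a$ is deterministic with
maximum $a(f_0) = 0$, and the variables $\xi(f) \le \log 2$ have mean
zero. Then $\xi(f_0) \le S \le \log 2$. The exponential has slope at
most $2$ on this range, so that
\[
\E e^{S} \le \E e^{\xi(f_0)} + 2\, \E S .
\]
An exponential moment of the maximum is thus bounded by that of a single
variable, plus a first moment of the maximum. Since $a$ is arbitrary, it
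can carry the contribution of all the other observations, and the bound
can be iterated. This step takes the place of Talagrand's inequality.

\paragraph{One pass through both datasets:}
The iteration lets the $i$th loss depend on the earlier observations.
Pseudo-responses have this form once the labeled samples are listed
first. We therefore never need complexities of the two subsamples, or a
condition relating them to that of the full sample.

\paragraph{Absorbing the imputation bias pointwise:}
For the square loss, half of the empirical curvature pays for the bias
of the pseudo-responses, sample by sample. What remains is quadratic in
the error, and it is enough to control it on one sphere.

\subsection{Related work}

We know of no proof of these theorems other than the original one. Su,
Zhou and Huang~\cite{SZH26} study a weighted version of \PAST, and bound
its expected risk for neural networks over H\"older classes. The
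analysis in~\cite{XW24} belongs to the theory of localized Rademacher
complexity~\cite{BBM05,Wai19}; see~\cite{FS23,vdL26} for estimated
losses. One could shorten it by quoting a uniform local bound from this
theory, but the work would then lie in Talagrand's
inequality~\cite{Tal96}. That inequality is usually proved by the
entropy method~\cite{Mas00,Bou02,KR05}, or deduced from concentration
on the discrete cube~\cite{Pan03}. Kanade, Rebeschini and
Va\v{s}kevi\v{c}ius~\cite{KRV22} avoid it by applying an exponential
Efron--Stein inequality to the offset processes of~\cite{LRS15}. Our
proof uses neither tool.

Several of our devices are borrowed. Proving a one-coordinate
exponential inequality in a form that tensorizes is the strategy of
Maurey~\cite{Mau91}, applied to empirical processes by
Samson~\cite{Sam07}. The comparison of pairs of functions
in~\eqref{eq:pair} is the usual step in proofs of the contraction
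inequality~\cite{LT91,MZ03}. Potentials that replace future losses by
random signs are familiar from online learning~\cite{RSS12}. Rakhlin,
Sridharan and Tewari~\cite{RST11} showed that the classical Rademacher
complexity controls adaptively chosen Lipschitz losses when the
covariates are i.i.d.; see also~\cite{OKK26}. Rescaling to a sphere
(e.g.,~\cite{Men15}) and the dyadic union bound are standard, and the
bounds on the imputation bias in Appendix~\ref{app:general} follow
\cite{XW24}. What we have not seen elsewhere is the use of the slope
bound above to merge concentration, symmetrization and contraction into
a single exchange argument.

\paragraph{Notation:}
We write $\|u\|_2^2 = \int u^2 \, d\PP_X$ and
$\|u\|_{\nU}^2 = \frac{1}{\nU} \sum_{i > \nL} u^2(X_i)$, and $\PP_n$
denotes the average over all $n$ samples. For $\delta \in (0,1)$, we set
\[
\omega(\delta) := \sqrt{\frac{2 \log(1/\delta)}{n}} .
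\]
As usual, we assume that estimators are measurable and that suprema can
be computed over countable subclasses.

\paragraph{Organization:}
Section~\ref{sec:results} states the guarantees and compares them with
the original ones, and Section~\ref{sec:discussion} concludes. The
proofs are in Appendices~\ref{app:square} and~\ref{app:general}.

\section{Guarantees for the \PAST\ method}
\label{sec:results}

We first recall the procedure, and then treat the square loss and
general losses in turn. The last subsection explains why the original
statements need the qualifications that we attach to them.

\subsection{The problem and the procedure}

Let $Z_i = (X_i, W_i, Y_i)$, for $i = 1, \ldots, n$, be i.i.d.\ triples
consisting of a covariate, a helper covariate and a real response. Only
the first $\nL$ responses are observed, and $\nU = n - \nL$. An
arbitrary procedure builds a function $\gtil(x,w)$ from
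$Z_1, \ldots, Z_{\nL}$; if it is randomized, we condition on its
internal randomness. Given a loss $\ell$ and a class $\F$, the \PAST\
estimate is
\[
\fhat \in \arg\min_{f \in \F} \frac1n \sum_{i=1}^n
\ell\big(f(X_i), \Ytil_i\big),
\qquad \text{where} \quad
\Ytil_i = \begin{cases} Y_i & \text{if } i \le \nL, \\
\gtil(X_i, W_i) & \text{if } i > \nL. \end{cases}
\]
The target $f^*$ minimizes $\E\, \ell(f(X), Y)$ over $\F$.

\paragraph{Function class:}
We assume that $\|f\|_\infty \le 1$ for all $f \in \F$, and that $\F$ is
star-shaped around $f^*$: it contains $f^* + \alpha (f - f^*)$ whenever
$f \in \F$ and $\alpha \in [0,1]$.

\paragraph{Oracle accuracy:}
With $\varepsilon_1, \ldots, \varepsilon_n$ denoting uniform random
signs, independent of each other and of the data, define
\[
\Rad(t) := \E \sup_{f \in \F,\ \|f - f^*\|_2 \le t}
\Big| \frac1n \sum_{i=1}^n \varepsilon_i (f - f^*)(X_i) \Big| .
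\]
Let $r_n > 0$ satisfy $\Rad(r_n) \le r_n^2/16$; in~\cite{XW24}, it is
the smallest such number. Shrinking toward $f^*$ by the factor $r_n/t$
shows that
\begin{equation}
\label{eq:linear}
\Rad(t) \le t\, r_n / 16 \qquad \text{for all } t \ge r_n .
\end{equation}
Star-shapedness is implicit in~\cite{XW24}, where~\eqref{eq:linear} is
obtained from a lemma that assumes it~\cite[Lemma~13.6]{Wai19}.
Appendix~\ref{app:nostar} covers classes that satisfy
only~\eqref{eq:linear}.

\subsection{Guarantees for square loss}

Let $\ell(\widehat y, y) = (\widehat y - y)^2$. As in~\cite{XW24}, the
target is $f^*(x) = \E[Y \mid X = x]$, and the ideal proxy
$g^*(x,w) = \E[Y \mid X = x, W = w]$ satisfies $\|g^*\|_\infty \le 1$
and $|Y - g^*(X,W)| \le \sigma$. The responses are then bounded by
$1 + \sigma$, and we ask the same of the pseudo-responses:
$\|\gtil\|_\infty \le 1 + \sigma$. (The original proof treats $\gtil$ as
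bounded by $1$ when it controls its third term.) The smoothed version of
$\gtil$ is $\ftil(x) := \E[\gtil(X,W) \mid X = x]$, computed with
$\gtil$ held fixed.

\begin{theorem}
\label{thm:square}
Under these conditions, for any $\delta \in (0,1)$, we have
\begin{equation}
\label{eq:square}
\|\fhat - f^*\|_2 \le \max \Big\{ (6 + 4\sigma)
\big( r_n + 5\, \omega(\delta/2) \big), \;
\sqrt{8 \nU / n} \; \|\ftil - f^*\|_{\nU} \Big\}
\end{equation}
with probability at least $1 - \delta$.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:square}.

\paragraph{Comparison with the original bound:}
Theorem~1 of~\cite{XW24} bounds the error by
\begin{equation}
\label{eq:xw1}
(11 + 10\sigma) r_n + 3 \|\ftil - f^*\|_{\nU}
+ 2 \max\{20, 10\sigma\} \sqrt{\frac{2\Lambda}{n}}
+ 2 \max\{640, 80\sigma\} \frac{\Lambda}{n r_n},
\end{equation}
where $\Lambda = \log(4\varphi/\delta)$, and $\varphi$ counts the scales
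in a peeling argument.\footnote{It is printed as $\log_2(4\sigma/r_n)$
in the statement, and as $\log_2(4B/r_n)$, for a uniform bound $B$, in
the proof. The comparison holds for every value $\varphi \ge 1/2$. Some
lower bound on $\varphi$ is necessary; see
Section~\ref{sec:ensembles}.}
With $\omega = \omega(\delta/2)$, we have $2\Lambda/n \ge \omega^2$, so
the last two terms sum to at least $20\sigma\omega + 640\omega^2/r_n$.
Since $5 r_n + 640\omega^2/r_n \ge 30\omega$ and $\sqrt{8} \le 3$, the
bound~\eqref{eq:square} implies the bound~\eqref{eq:xw1}.

\subsection{Guarantees for general losses}

We take the conditions on the loss from~\cite{XW24}. It is $L$-Lipschitz
in each argument, over the values that occur. There is a proxy
$g^*(x,w)$ for which the risk is $\gamma$-strongly convex at $f^*$:
\begin{equation}
\label{eq:growth}
\mathcal{E}(f) := \E \big[ \ell(f(X), g^*(X,W))
- \ell(f^*(X), g^*(X,W)) \big] \ge \frac{\gamma}{2} \|f - f^*\|_2^2
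\qquad \text{for all } f \in \F .
\end{equation}
The loss is of \emph{GLM type} if
$\ell(\widehat y, y) = -\phi(\widehat y)\, y + \Phi(\widehat y)$, where
$\|\phi \circ f - \phi \circ f^*\|_2 \le \|f - f^*\|_2$ for all
$f \in \F$. In that case the proxy is $g^* = \E[Y \mid X, W]$, and we
set $\htil(x) := \E[\gtil(X,W) \mid X = x]$ and
$h^*(x) := \E[g^*(X,W) \mid X = x]$.

The error never exceeds $2$, so we may assume that $r_n < 2$. Define
\[
\kappa := L/\gamma, \qquad J := \log_2(4/r_n), \qquad
\nu_n(\delta) := \big(4\kappa + \sqrt{6\kappa}\big)\, \omega(\delta/J).
\]

\begin{theorem}
\label{thm:general}
For any $\delta \in (0,1)$, each of the following bounds holds with
probability at least $1 - \delta$.
\begin{enumerate}
\item[(a)] If $\fhat$ is computed with $\Ytil_i = \gtil(X_i, W_i)$ for
all $i = 1, \ldots, n$, then
\[
\|\fhat - f^*\|_2 \le (\kappa + 1) r_n
+ \sqrt{4\kappa\, \PP_n |\gtil - g^*|} + \nu_n(\delta).
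\]
\item[(b)] For a loss of GLM type, the \PAST\ estimate satisfies
\[
\|\fhat - f^*\|_2 \le (\kappa + 1) r_n
+ \frac{2}{\gamma} \, \frac{\nU}{n} \, \|\htil - h^*\|_2 + \nu_n(\delta).
\]
\end{enumerate}
\end{theorem}
\noindent The proof is in Appendix~\ref{app:general}.

\paragraph{Comparison with the original bounds:}
Put $\tau_n(\delta) = 12 \sqrt{\kappa \log(J/\delta)/n}
= \sqrt{72\kappa}\; \omega(\delta/J)$. The two bounds in Theorem~2
of~\cite{XW24} are
\begin{subequations}
\begin{align}
\label{eq:xw2a}
&(2\kappa + 1) r_n + \sqrt{8\kappa\, \PP_n |\gtil - g^*|}
+ \tau_n(\delta), \\
\label{eq:xw2b}
&(2\kappa + 1) r_n + \tfrac{2}{\gamma} \|\htil - h^*\|_2
+ (1 + \sqrt{\kappa})\, \tau_n(\delta/2).
\end{align}
\end{subequations}
Since $\nu_n(\delta) \le (1 + \sqrt\kappa)\, \tau_n(\delta)$, part~(b)
implies~\eqref{eq:xw2b}. Part~(a) implies~\eqref{eq:xw2a} whenever
$\kappa \le 2$ or $4\, \omega(\delta/J) \le r_n$. In general, it
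implies~\eqref{eq:xw2a} with the additional term
\[
4\kappa\, \omega(\delta/J)
= \frac{2L}{\gamma} \sqrt{\frac{8 \log(J/\delta)}{n}} .
\]
Exactly this term occurs in the original proof, as part of the quantity
called $b$ there, and is lost in the final simplification. As we show
next, it cannot be dropped.

\subsection{Why are the qualifications needed?}
\label{sec:ensembles}

One simple ensemble accounts for all of them; it plays no role in the
proofs. Let $X$ be uniform on $[0,1]$, let $Y = W$ be an independent
uniform sign, and let $\F$ consist of the constants in $[-1,1]$. Then
$f^* = 0$ and $g^*(x,w) = w$, and every $\sigma > 0$ is a valid noise
bound. For $n > 256$, the oracle accuracy is
$r_n = 16\, \E |\frac1n \sum_i \varepsilon_i|$, which is of order
$n^{-1/2}$ and at most $16/\sqrt n$. Unless stated otherwise, we take
$\gtil = g^*$ and $\sigma = 1$, and let $n \to \infty$ with $\delta$
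fixed.

\paragraph{An unrestricted class:}
Add to $\F$ all sign-valued step functions with rational breakpoints.
They lie at distance $1$ from $f^*$, so $r_n$ is unchanged and the
bound~\eqref{eq:xw1} tends to zero. But least squares now interpolates
the data, and $\|\fhat\|_2 = 1$.

\paragraph{Unbounded pseudo-responses:}
Take $\gtil(x,w) = 2nw$ with $\nU$ odd. Then $\ftil = f^*$, so the
bound~\eqref{eq:xw1} tends to zero. But
$|\sum_i \Ytil_i| \ge 2n - \nL \ge n$, and hence $|\fhat| = 1$.

\paragraph{A vanishing number of scales:}
Take $\delta = 2^{-n}$, and choose $\sigma$ so that
$\log_2(4\sigma/r_n) = \delta/4$. With this value of $\varphi$, we have
$\Lambda = 0$, and the bound~\eqref{eq:xw1} tends to zero. But
$|\fhat| = 1$ with probability $2\delta$.

\paragraph{The missing term:}
Take $\ell(\widehat y, y) = \gamma \widehat y^{\,2}/2 - \widehat y y$ on
$[-1,1]^2$, with $\gamma = n^{-1/4}$ and $L = 2$.
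Condition~\eqref{eq:growth} holds with equality, and
$\gamma \sqrt n\, |\fhat| = \min\{ n^{-1/2} |\sum_i W_i|, \, n^{1/4} \}$
converges in law to $|G|$, where $G$ is standard normal. The
bound~\eqref{eq:xw2a}, multiplied by $\gamma \sqrt n$, is at most
$64 + o(1)$. It therefore fails for large $n$ whenever
$\delta < \PP(|G| > 65)$. Taking $\delta$ smaller rules out any constant
multiple of it as well.

\section{Discussion}
\label{sec:discussion}

We have derived the guarantees for \PAST\ from one inequality about a
single observation. The argument does not use the monotonicity of
$\sqrt n\, r_n$ assumed in~\cite{XW24}, and for the square loss it
removes the iterated logarithm from the confidence term.
Lemma~\ref{lem:main} allows each loss to depend on all earlier samples,
so it may also be useful for procedures that update the response
estimator as unlabeled data arrive. On the other hand, the slope bound
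relies on boundedness, and we do not know an equally short argument for
heavy-tailed responses.

{\small
\begin{thebibliography}{BBM05}
\setlength{\itemsep}{0pt}

\bibitem[BBM05]{BBM05} P.~L. Bartlett, O.~Bousquet and S.~Mendelson.
Local Rademacher complexities. \emph{Ann. Statist.} 33 (2005),
1497--1537.

\bibitem[Bou02]{Bou02} O.~Bousquet. A Bennett concentration inequality
and its application to suprema of empirical processes. \emph{C. R. Math.
Acad. Sci. Paris} 334 (2002), 495--500.

\bibitem[FS23]{FS23} D.~J. Foster and V.~Syrgkanis. Orthogonal
statistical learning. \emph{Ann. Statist.} 51 (2023), 879--908.

\bibitem[KR05]{KR05} T.~Klein and E.~Rio. Concentration around the mean
for maxima of empirical processes. \emph{Ann. Probab.} 33 (2005),
1060--1077.

\bibitem[KRV22]{KRV22} V.~Kanade, P.~Rebeschini and
T.~Va\v{s}kevi\v{c}ius. Exponential tail local Rademacher complexity
risk bounds without the Bernstein condition. arXiv:2202.11461, 2022.

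\bibitem[LRS15]{LRS15} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning
with square loss: localization through offset Rademacher complexity.
arXiv:1502.06134, 2015.

\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in
Banach Spaces}. Springer, 1991.

\bibitem[Mas00]{Mas00} P.~Massart. About the constants in Talagrand's
concentration inequalities for empirical processes. \emph{Ann. Probab.}
28 (2000), 863--884.

\bibitem[Mau91]{Mau91} B.~Maurey. Some deviation inequalities.
\emph{Geom. Funct. Anal.} 1 (1991), 188--197.

\bibitem[Men15]{Men15} S.~Mendelson. Learning without concentration.
\emph{J. ACM} 62 (2015).

\bibitem[MZ03]{MZ03} R.~Meir and T.~Zhang. Generalization error bounds
for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4 (2003),
839--860.

\bibitem[OKK26]{OKK26} P.~Okoroafor, R.~Kleinberg and M.~P. Kim.
Oracle-efficient hybrid learning with constrained adversaries.
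arXiv:2603.04546, 2026.

\bibitem[Pan03]{Pan03} D.~Panchenko. Symmetrization approach to
concentration inequalities for empirical processes. \emph{Ann. Probab.}
31 (2003), 2068--2081.

\bibitem[RSS12]{RSS12} A.~Rakhlin, O.~Shamir and K.~Sridharan. Relax and
randomize: from value to algorithms. \emph{Advances in Neural
Information Processing Systems} 25, 2012.

\bibitem[RST11]{RST11} A.~Rakhlin, K.~Sridharan and A.~Tewari. Online
learning: stochastic and constrained adversaries. arXiv:1104.5070, 2011.

\bibitem[Sam07]{Sam07} P.-M. Samson. Infimum-convolution description of
concentration properties of product probability measures, with
applications. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43
(2007), 321--338.

\bibitem[SZH26]{SZH26} J.~Su, Y.~Zhou and J.~Huang. Prediction-powered
regression via calibration: beyond the supervised minimax benchmark.
arXiv:2611.30976, 2026.

\bibitem[Tal96]{Tal96} M.~Talagrand. New concentration inequalities in
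product spaces. \emph{Invent. Math.} 126 (1996), 505--563.

\bibitem[vdL26]{vdL26} L.~van der Laan. A researcher's guide to
empirical risk minimization. arXiv:2602.21501, 2026.

\bibitem[Wai19]{Wai19} M.~J. Wainwright. \emph{High-Dimensional
Statistics: A Non-Asymptotic Viewpoint}. Cambridge University Press,
2019.

\bibitem[XW24]{XW24} E.~Xia and M.~J. Wainwright. Prediction aided by
surrogate training. arXiv:2412.09364, 2024.

\end{thebibliography}
}

\appendix

\section{Proof of Theorem~\ref{thm:square}}
\label{app:square}

Let $\E_i$ denote integration over $(Z_i, \varepsilon_i)$, with all
other variables held fixed. We call a family
$\{D_i(f) : i \le n, \, f \in \F\}$ \emph{$L$-admissible} if each
$D_i(f)$ is a function of $Z_1, \ldots, Z_i$, and
\[
D_i(f^*) = 0, \qquad |D_i(f) - D_i(f')| \le L\, |f(X_i) - f'(X_i)|
\quad \text{for all } f, f' \in \F .
\]
Its deviation process is
$\Delta(f) := \frac1n \sum_{i=1}^n \{ \E_i D_i(f) - D_i(f) \}$. This
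process is defined for fixed $f$, and only afterwards evaluated at
data-dependent functions.

\subsection{Main argument}

All the probability that we need is contained in the following bound.

\begin{lemma}
\label{lem:main}
Fix an $L$-admissible family, a radius $t \ge r_n$ and
$\delta \in (0,1)$, and let $\omega = \omega(\delta)$. Then
\[
\sup_{f \in \F,\ \|f - f^*\|_2 \le t} \Delta(f)
\le L \Big\{ t \Big( \frac{r_n}{4} + \omega \Big) + 3\omega^2 \Big\}
\]
with probability at least $1 - \delta$.
\end{lemma}
\noindent We prove it in Appendix~\ref{app:lemma}.

\paragraph{Basic inequality:}
Write $\Ytil_i = f^*(X_i) + d_i + \eta_i$, where $d_i = 0$ for
$i \le \nL$ and $d_i = (\ftil - f^*)(X_i)$ for $i > \nL$. Thus $\eta_i$
is either $Y_i - f^*(X_i)$ or $\gtil(X_i, W_i) - \ftil(X_i)$. In both
cases, it is a function of $Z_1, \ldots, Z_i$, it has mean zero given
$(Z_1, \ldots, Z_{i-1}, X_i)$, and $|\eta_i| \le 2 + 2\sigma$. For
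$u \in \F - f^*$ and $\alpha \in [0,1]$, define
\[
Q_\alpha(u) := \frac1n \sum_{i=1}^n
\big\{ u^2(X_i) - 4\alpha\, \eta_i u(X_i) \big\},
\qquad
\beta^2 := \frac1n \sum_{i=1}^n d_i^2
= \frac{\nU}{n} \|\ftil - f^*\|_{\nU}^2 .
\]
Let $\uhat = \fhat - f^*$. Comparing the empirical risks of $\fhat$ and
$f^*$ gives $\sum_i \uhat^2(X_i) \le 2 \sum_i (d_i + \eta_i) \uhat(X_i)$.
Doubling and rearranging, we find that
\begin{equation}
\label{eq:basic}
Q_1(\uhat) \le \frac1n \sum_{i=1}^n
\big\{ 4 d_i \uhat(X_i) - \uhat^2(X_i) \big\} \le 4\beta^2 .
\end{equation}

\paragraph{Control on one sphere:}
The summands of $Q_\alpha(f - f^*)$ form an $L$-admissible family with
$L = 12 + 8\sigma$, and its deviation process is
$\|f - f^*\|_2^2 - Q_\alpha(f - f^*)$. Take $\omega = \omega(\delta/2)$
and $t = \frac{L}{2} (r_n + 5\omega)$. Since $t \ge 12\omega$, the bound
in Lemma~\ref{lem:main} is at most $\frac{Lt}{4}(r_n + 5\omega) = t^2/2$.
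We apply the lemma with $\alpha = 0$ and with $\alpha = 1$. Because
$Q_\alpha$ is affine in $\alpha$, with probability at least $1 - \delta$
we have
\begin{equation}
\label{eq:sphere}
Q_\alpha(u) \ge t^2/2 \qquad \text{for all $\alpha \in [0,1]$ and all
$u \in \F - f^*$ with $\|u\|_2 = t$.}
\end{equation}

Suppose that~\eqref{eq:sphere} holds and that $\|\uhat\|_2 > t$. With
$\alpha = t/\|\uhat\|_2$, the function $\alpha \uhat$ belongs to
$\F - f^*$ and has norm $t$. Hence
\[
t^2/2 \le Q_\alpha(\alpha \uhat) = \alpha^2 Q_1(\uhat)
\le 4 \beta^2 t^2 / \|\uhat\|_2^2 .
\]
We conclude that $\|\uhat\|_2 \le \max\{t, \sqrt8\, \beta\}$, which is
the claim. \qed

\subsection{Proof of Lemma~\ref{lem:main}}
\label{app:lemma}

By scaling, we may take $L = 1$. By passing to an increasing limit, it
suffices to treat the maximum over a finite subset $T$ of the ball
$\{f \in \F : \|f - f^*\|_2 \le t\}$. All maxima below are over $T$. Set
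$\lambda := \omega/(t + 6\omega)$ and $v := \lambda t \omega/2$, and
define
\[
\xi_i(f) := \lambda \{ \E_i D_i(f) - D_i(f) \},
\qquad
\zeta_i(f) := 4\lambda\, \varepsilon_i (f - f^*)(X_i).
\]
Since $|D_i(f)| \le |(f - f^*)(X_i)| \le 2$, we have
$\xi_i(f) \le 4\lambda < 2/3 < \log 2$ and
$\E_i \xi_i^2(f) \le \lambda^2 t^2$. Moreover $\E_i \xi_i(f) = 0$ and
$e^{4\lambda} \le (1 - 6\lambda)^{-1} = \omega/(\lambda t)$, so Taylor's
formula gives
\begin{equation}
\label{eq:scalar}
\E_i e^{\xi_i(f)} \le 1 + \tfrac12 e^{4\lambda} \lambda^2 t^2 \le 1 + v .
\end{equation}

\paragraph{Exchanging one observation:}
We claim that for every $k$ and every fixed $a : T \to \mathbb{R}$,
\begin{equation}
\label{eq:one}
\E_k \exp\big\{ \max (a + \xi_k) \big\}
\le \exp\big\{ v + \E_k \max (a + \zeta_k) \big\} .
\end{equation}
Adding a constant to $a$ multiplies both sides by the same factor, so we
may assume that $\max a = a(f_0) = 0$. Then $S := \max(a + \xi_k)$
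satisfies $\xi_k(f_0) \le S \le \log 2$, and therefore
$e^S \le e^{\xi_k(f_0)} + 2 \{ S - \xi_k(f_0) \}$. Also
$2S \le \max(a + 2\xi_k)$, because $a \le 0$. Together
with~\eqref{eq:scalar}, these facts give
\begin{equation}
\label{eq:slope}
\E_k e^S \le 1 + v + \E_k \max(a + 2\xi_k).
\end{equation}
Now write $a + 2\xi_k = \frac12 (a + 4\lambda \E_k D_k)
+ \frac12 (a - 4\lambda D_k)$. Maximizing the two halves separately, and
applying Jensen's inequality to the first, we obtain
\begin{align}
\E_k \max(a + 2\xi_k)
&\le \tfrac12\, \E_k \max_{f, f'} \big\{ a(f) + a(f')
+ 4\lambda \big( D_k(f) - D_k(f') \big) \big\} \notag \\
&\le \tfrac12\, \E_k \max_{f, f'} \big\{ a(f) + a(f')
+ 4\lambda\, | f(X_k) - f'(X_k) | \big\}
= \E_k \max(a + \zeta_k). \label{eq:pair}
\end{align}
For the equality, note that the absolute value can be removed by the
symmetry between $f$ and $f'$. The maximum then splits into the two
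values of $\max(a + \zeta_k)$ at $\varepsilon_k = \pm 1$. The
claim~\eqref{eq:one} follows from~\eqref{eq:slope}, \eqref{eq:pair} and
$1 + x \le e^x$.

\paragraph{Exchanging all observations:}
For $k = 0, \ldots, n$, let $\E_{>k} := \E_{k+1} \cdots \E_n$, and
define
\[
F_k := \max \Big( \sum_{i \le k} \xi_i + \sum_{i > k} \zeta_i \Big),
\qquad M_k := \E_{>k} F_k .
\]
For $k \ge 1$, the function
$a = \sum_{i < k} \xi_i + \sum_{i > k} \zeta_i$ does not involve
$(Z_k, \varepsilon_k)$. With this choice,~\eqref{eq:one} reads
$\E_k \exp(F_k - \E_k F_{k-1}) \le e^v$. Since
$M_k - M_{k-1} = \E_{>k} (F_k - \E_k F_{k-1})$, Jensen's inequality and
Fubini's theorem give
\[
\E_k e^{M_k - M_{k-1}} \le \E_{>k}\, \E_k \exp(F_k - \E_k F_{k-1})
\le e^v .
\]
As $M_{k-1}$ does not involve $(Z_k, \varepsilon_k)$, it follows that
$\E e^{M_k} \le e^v\, \E e^{M_{k-1}}$. At the two ends, we have
$M_n = n\lambda \max \Delta$, while $M_0$ is a constant with
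$M_0 \le 4 n \lambda \Rad(t) \le n \lambda t r_n/4$
by~\eqref{eq:linear}. Consequently,
\[
\E \exp(n\lambda \max \Delta)
\le \exp\big\{ n\lambda\, ( t r_n/4 + t\omega/2 ) \big\} .
\]
By Markov's inequality, $\max \Delta$ exceeds
$t r_n/4 + t\omega + 3\omega^2$ with probability at most
$\exp\{ -n\lambda\omega (t + 6\omega)/2 \} = e^{-n\omega^2/2} = \delta$.
\qed

\section{Proof of Theorem~\ref{thm:general}}
\label{app:general}

In this appendix, we write $\omega = \omega(\delta/J)$ and
$\rho = \|\fhat - f^*\|_2$.

\subsection{Main argument}

At most $J$ of the radii $2, 1, \frac12, \ldots$ are larger than $r_n$.
Given an $L$-admissible family, we apply Lemma~\ref{lem:main} at each of
them, with error probability $\delta/J$. If $\rho > r_n$, then one of
these radii lies in $[\rho, 2\rho)$. Hence, with probability at least
$1 - \delta$,
\begin{equation}
\label{eq:dyadic}
\rho \le r_n \qquad \text{or} \qquad
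\Delta(\fhat) \le L \big\{ \rho\, (r_n/2 + 2\omega) + 3\omega^2 \big\} .
\end{equation}
For each part of the theorem, we exhibit below an $L$-admissible family
and random variables $b, c \ge 0$ such that
\begin{equation}
\label{eq:master}
\tfrac{\gamma}{2} \rho^2 \le \Delta(\fhat) + b\rho + c .
\end{equation}
Under the second alternative in~\eqref{eq:dyadic}, this gives
$\rho^2 \le \{ \kappa (r_n + 4\omega) + 2b/\gamma \} \rho
+ 6\kappa\omega^2 + 2c/\gamma$. For $A, C \ge 0$, the inequality
$\rho^2 \le A\rho + C$ implies $\rho \le A + \sqrt C$. Under either
alternative, therefore,
\[
\rho \le (\kappa + 1) r_n + 2b/\gamma + \sqrt{2c/\gamma}
+ \nu_n(\delta).
\]
With the values of $b$ and $c$ found below, these are the two claimed
bounds.

\paragraph{Proof of~\eqref{eq:master} for part (a):}
Take $D_i(f) = \ell(f(X_i), g^*(X_i, W_i))
- \ell(f^*(X_i), g^*(X_i, W_i))$, so that
$\E_i D_i(f) = \mathcal{E}(f)$. If $g^*$ were replaced by $\gtil$, then
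$\frac1n \sum_i D_i(\fhat)$ would be nonpositive, by the optimality of
$\fhat$. The replacement changes this average by at most
$c := 2L\, \PP_n |\gtil - g^*|$. Thus
$\Delta(\fhat) \ge \mathcal{E}(\fhat) - c$, and~\eqref{eq:growth}
gives~\eqref{eq:master} with $b = 0$.

\paragraph{Proof of~\eqref{eq:master} for part (b):}
Take $D_i(f) = \ell(f(X_i), \Ytil_i) - \ell(f^*(X_i), \Ytil_i)$. This
family is admissible because $\Ytil_i$ is a function of
$Z_1, \ldots, Z_i$. Since the loss is affine in the response, for every
fixed $f$ we have
\[
\E_i D_i(f) = \mathcal{E}(f) - \E_i \Big[
(\phi \circ f - \phi \circ f^*)(X_i)\,
\big\{ \Ytil_i - g^*(X_i, W_i) \big\} \Big].
\]
The last expectation vanishes for $i \le \nL$. For $i > \nL$,
conditioning on $X_i$ and applying the Cauchy--Schwarz inequality bounds
it by $\|f - f^*\|_2\, \|\htil - h^*\|_2$. We now average over $i$, and
use~\eqref{eq:growth} along with $\sum_i D_i(\fhat) \le 0$. This
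gives~\eqref{eq:master} with $b = \frac{\nU}{n} \|\htil - h^*\|_2$ and
$c = 0$. \qed

\subsection{Classes that are not star-shaped}
\label{app:nostar}

Lemma~\ref{lem:main} and Theorem~\ref{thm:general} use star-shapedness
only through~\eqref{eq:linear}, so they hold unchanged under that weaker
condition. For the square loss, apply~\eqref{eq:dyadic} to the summands
of $Q_1$, with $L = 12 + 8\sigma$. By~\eqref{eq:basic}, we have
$\rho^2 \le \Delta(\fhat) + 4\beta^2$. Solving for $\rho$ as above and
using $\sqrt{3L} \le L/2$, we find that
\[
\|\fhat - f^*\|_2 \le (6 + 4\sigma) \big( r_n + 5\, \omega(\delta/J) \big)
+ 2\, \|\ftil - f^*\|_{\nU}
\]
with probability at least $1 - \delta$. By the comparison following
Theorem~\ref{thm:square}, this implies the bound~\eqref{eq:xw1} with
$\varphi = J$.

\end{document}
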